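\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\def\Real{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}

\title{A short proof of non-triviality of Losik classes\\
for foliations with non-hyperbolic holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bazaikin and Galaev showed that a non-hyperbolic holonomy germ of
infinite order forces the first Chern-Losik class of a codimension-one
foliation, and a version of its Godbillon-Vey-Losik class, to be
non-trivial. Their proof rests on the Szekeres vector field and on
theorems of Takens and Sergeraert about its regularity. An elementary
proof is given here, for infinite order frame bundles over arbitrary
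$\D_1$-spaces. It follows a single orbit along which the derivatives of
the iterates are summable. No vector field is used, and all germs are
treated by the same argument.
\end{abstract}

\tableofcontents

\section*{Introduction}

Losik \cite{L90,L94,L15} equipped the leaf space $M/\F$ of a foliation
with a generalized smooth structure, and obtained from the Gelfand-Fuchs
cohomology characteristic classes of the frame bundles over $M/\F$. In
codimension one, these classes can be non-trivial when the
Godbillon-Vey class vanishes. For the Reeb foliations, Losik \cite{L15}
proved this for the class now called the first Chern-Losik class, taken
on the frame bundle of order two. Bazaikin and Galaev \cite{BG} passed
to frames of infinite order, where non-triviality is a stronger
statement, and found the following general criterion. The notation is
explained in Sections \ref{secframes} and~\ref{secclasses}.

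\medskip
{\bf Theorem} (Bazaikin and Galaev). {\it Let $X$ be a $\D_1$-space,
e.g., the leaf space of a codimension-one foliation. Assume that one of
its holonomy groups has an element of infinite order with derivative
$\pm1$. Then the first Chern-Losik class is non-trivial in $H^2(S'(X))$,
and the Godbillon-Vey-Losik class is non-trivial in $H^3(S''(X)/\Z)$.}
\medskip

The proof in \cite[Sec.~7]{BG} starts with a reduction to a fixed point
that is isolated on one side. On that side the germ is embedded in the
flow of a $C^1$ vector field $v$, by theorems of Szekeres
\cite{Szekeres} and Kopell \cite{Kopell}. The difficult step is to bound
all the functions $v^{(n)}v^{n-1}$ near the fixed point. The bounds come
from a theorem of Takens \cite{Takens} if the germ has finite order of
contact with the identity, and from estimates of Sergeraert
\cite[Lemma~3.6]{Serg} otherwise. They are then converted to bounds on
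the jets of the time coordinate of the flow. The later papers
\cite{BGG,BEG} treat related questions for smooth flows and frames of
order two. We are not aware of another proof of the theorem above.

The proof given here uses none of these results on flows. Triviality of
the first Chern-Losik class yields a cohomological equation for the germ
$\varphi$, and we sum this equation along one orbit. The images of a
fundamental interval have finite total length, so the orbit can be
chosen with $\sum_n(\varphi^n)'(a)<\infty$. This one inequality and the
chain rule control the jets of all orders. We need neither to
distinguish cases according to the order of contact, nor to assume
anything about the other fixed points.

Several ingredients have earlier sources. The cohomological equation,
and the plan of contradicting it by comparing growth rates, are taken
from \cite{BG}, where they appear in the time coordinate of the flow;
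for vector fields the equation is written down in \cite{BEG}. The
passage from one class to the other by integration along the fiber is
also from \cite{BG}. Rescaling the iterates by their derivatives is the
method of Koenigs \cite{Koenigs}, familiar from the work of Szekeres
\cite{Szekeres} and from non-stationary linearization, see
\cite{Kalinin}. Summing the lengths of disjoint intervals is standard in
the arguments of Denjoy and Kopell, see \cite{Navas}. Our contribution
is the observation that these devices, applied at a single point, are
enough for the theorem. Every step is proved below.

\section{Frame bundles over $\D_1$-spaces}\label{secframes}

We take the definitions from \cite{L94,BG} and recall only what will be
used. A $\D_1$-space is a set $X$ with a maximal atlas of charts
$k:U\to X$, where $U\subset\Real$ is open and $k$ need not be injective.
A morphism from a chart $k:U\to X$ to a chart $l:V\to X$ is a smooth map
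$h:U\to V$ with nowhere vanishing derivative such that $l\circ h=k$.
Restricting a chart or changing its coordinate produces another chart.
If $\F$ is a codimension-one foliation on $M$, then $M/\F$ is a
$\D_1$-space: transversals give charts, and holonomy maps are morphisms
of charts.

For an open set $U\subset\Real$, the space $S'(U)$ consists of the
infinite jets at $0$ of smooth maps $f$ with values in $U$ and
$f'(0)\neq0$, taken modulo the substitutions $f(t)\mapsto f(\lambda t)$,
$\lambda\ne0$. We write $[f]$ for the class of $f$. The coordinates
\begin{equation}\label{coord}
x_0=f(0),\qquad x_k=\frac{f^{(k)}(0)}{(f'(0))^k},\quad k\geq2,
\end{equation}
identify $S'(U)$ with $U\times\Real^\infty$, endowed with the product
topology. All affine maps $t\mapsto x+\lambda t$ with $\lambda\neq0$
represent the same point
$$e(x)=(x,0,0,\dots).$$
As in \cite{BR,BG}, a smooth function or form on $S'(U)$ is required to
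be locally a pull-back from the space of finitely many coordinates. In
particular, smooth functions are continuous.

A morphism $h:U\to V$ has the lift $\tilde h:S'(U)\to S'(V)$,
$\tilde h[f]=[h\circ f]$. By the chain rule,
$\tilde h^*x_2=x_2/h'(x_0)+h''(x_0)/(h'(x_0))^2$, and hence
\begin{equation}\label{transf}
\tilde h^*(x_2\,dx_0)=x_2\,dx_0+d\ln|h'(x_0)|.
\end{equation}
A form on $S'(X)$ is a family of forms on the spaces $S'(U)$, one for
each chart, that are compatible with the lifts of all morphisms. The
cohomology of the complex of these forms is $H^*(S'(X))$.

If jets are identified only under $f(t)\mapsto f(-t)$, one obtains the
space $S''(U)$ with the additional coordinate $x_1=\ln|f'(0)|$. Taking
$x_1$ modulo $1$ gives
$$S''(U)/\Z=S'(U)\times\Real/\Z.$$
A morphism $h$ acts on this space by
$(s,x_1)\mapsto(\tilde hs,\,x_1+\ln|h'(x_0)|)$. Forms on $S''(X)/\Z$ and
the cohomology $H^*(S''(X)/\Z)$ are defined by compatible families, as
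before.

\section{The two characteristic classes}\label{secclasses}

Formula \eqref{transf} shows that the closed forms
$$cl_1=dx_2\wedge dx_0,\qquad gvl=-dx_0\wedge dx_1\wedge dx_2$$
are preserved by all lifts. The class $[cl_1]\in H^2(S'(X))$ is the
{\bf first Chern-Losik class} (first CL class), and
$[gvl]\in H^3(S''(X)/\Z)$ is the {\bf Godbillon-Vey-Losik class} (GVL
class) with values in that group. For their origin in the Gelfand-Fuchs
cohomology see \cite[Secs.~2--4]{BG}. The following fact from \cite{BG}
allows us to work with the first CL class only.

\begin{prop}\label{propfiber}
If $gvl$ is exact on $S''(X)/\Z$, then $cl_1$ is exact on $S'(X)$.
\end{prop}

{\bf Proof.} Let $d\Omega=gvl$. The rotations $\tau_t:x_1\mapsto x_1+t$,
generated by $\xi=\partial/\partial x_1$, commute with all lifts.
Therefore the formula
$$\omega=\int_0^1\tau_t^*(\iota_\xi\Omega)\,dt$$
defines a compatible family of 1-forms. They locally involve finitely
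many coordinates, since the circle is compact. They are invariant under
rotations and vanish on $\xi$, so $\omega$ is a form on $S'(X)$. We have
$\int_0^1\tau_t^*L_\xi\Omega\,dt=\tau_1^*\Omega-\Omega=0$, and Cartan's
formula gives $d\omega=-\iota_\xi\, gvl=cl_1$. \qed

\section{Non-triviality at a non-hyperbolic point}\label{secmain}

Let $k:V\to X$ be a chart and $u\in V$. The holonomy group at $k(u)$
consists of the germs at $u$ of the morphisms $\varphi$ that map a
neighborhood of $u$ into $V$ and fix $u$. Following \cite{BG}, we call
$k(u)$ a {\bf non-hyperbolic point} if this group contains a germ of
infinite order with $|\varphi'(u)|=1$.

\begin{theorem}\label{Thmain}
On a $\D_1$-space $X$ with a non-hyperbolic point, the first CL class is
non-trivial in $H^2(S'(X))$.
\end{theorem}

Proposition \ref{propfiber} then gives the remaining part of the theorem
from the Introduction.

\begin{cor}\label{corGVL}
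On such a space, the GVL class is non-trivial in $H^3(S''(X)/\Z)$.
\end{cor}

The proof of Theorem \ref{Thmain} needs two lemmas. The first one turns
triviality of the class into a cohomological equation.

\begin{lem}\label{lemeq}
Assume that the first CL class of $X$ is trivial. Let $V$ be an interval
that is the domain of a chart, let $I\subset V$ be an open subinterval,
and let $\varphi:I\to V$ be a morphism of charts with $\varphi'>0$. Then
there are a continuous function $A$ on $S'(V)$ and a constant $c$ such
that
\begin{equation}\label{cohom}
\ln\varphi'(x_0(s))-c=A(s)-A(\tilde\varphi s),\qquad s\in S'(I).
\end{equation}
\end{lem}

{\bf Proof.} Let $\omega$ be a 1-form on $S'(X)$ with $d\omega=cl_1$. On
$S'(V)$ the form $\omega-x_2\,dx_0$ is closed. It has local primitives
by the finite-dimensional Poincar\'e Lemma, and they can be glued
because $S'(V)=V\times\Real^\infty$ is convex, hence simply connected.
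Thus $\omega=x_2\,dx_0+dA$ for a smooth function $A$. By \eqref{transf},
the equality $\tilde\varphi^*\omega=\omega$ says that the function
$\ln\varphi'(x_0)+A\circ\tilde\varphi-A$ has zero differential. It is
therefore constant on the connected space $S'(I)$. \qed

\medskip

The second lemma provides orbit segments of $\tilde\varphi$ of arbitrary
length with both ends under control.

\begin{lem}\label{lemjets}
Let $\varphi:I\to\Real$ be a smooth map of an open interval with
$\varphi'>0$. Assume that the orbit $a_n=\varphi^n(a)$, $n\geq0$, stays
in a compact subset of $I$, and that the numbers
$\lambda_n=(\varphi^n)'(a)$ satisfy $\sum_n\lambda_n<\infty$. Then there
is a convergent sequence $s_n$ in $S'(I)$ such that
$$x_0(s_n)=a,\qquad \tilde\varphi^{\,n}s_n=e(a_n).$$
\end{lem}

{\bf Proof.} Near $a$, put
$$h_n=\frac{\varphi^n-a_n}{\lambda_n},$$
so that $h_n(a)=0$ and $h_n'(a)=1$. We show by induction on $k\geq 1$
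that $h_n^{(k)}(a)$ converges as $n\to\infty$. Let $k\geq2$, and assume
this for all smaller orders. Then $(\varphi^n)^{(j)}(a)=O(\lambda_n)$
for $1\leq j<k$. Differentiating $\varphi\circ\varphi^n$ gives
$$(\varphi^{n+1})^{(k)}(a)=\varphi'(a_n)\,(\varphi^n)^{(k)}(a)
+\sum_{m=2}^k\varphi^{(m)}(a_n)\,
B_{k,m}\big((\varphi^n)'(a),\dots,(\varphi^n)^{(k-1)}(a)\big),$$
where $B_{k,m}$ is a universal homogeneous polynomial of degree $m$. The
sequences $\varphi^{(m)}(a_n)$, $1/\varphi'(a_n)$ and $\lambda_n$ are
bounded. Hence the sum over $m$ is $O(\lambda_n^2)$, and division by
$\lambda_{n+1}=\varphi'(a_n)\lambda_n$ yields
$$h_{n+1}^{(k)}(a)=h_n^{(k)}(a)+O(\lambda_n).$$
Since $\sum_n\lambda_n<\infty$, this completes the induction.

Now let $s_n=[h_n^{-1}]$. Then $x_0(s_n)=a$. Since $h_n'(a)=1$, the
coordinate $x_k(s_n)=(h_n^{-1})^{(k)}(0)$, $k\geq2$, is a universal
polynomial in $h_n''(a),\dots,h_n^{(k)}(a)$. So $s_n$ converges.
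Finally, the map $\varphi^n(h_n^{-1}(t))=a_n+\lambda_nt$ is affine,
i.e., $\tilde\varphi^{\,n}s_n=e(a_n)$. \qed

\medskip

{\bf Proof of Theorem \ref{Thmain}.} Let $\varphi$ be a germ of infinite
order with $|\varphi'(u)|=1$. We may take $V$ to be an interval and
$u=0$. After replacing $\varphi$ by $\varphi^2$, we have
$\varphi'(0)=1$, and the germ is still not the identity. So points moved
by $\varphi$ accumulate at $0$. Reversing the coordinate and replacing
$\varphi$ by $\varphi^{-1}$, if necessary, we may assume that there are
arbitrarily small $x>0$ with
\begin{equation}\label{moved}
0<\varphi(x)<x.
\end{equation}
Represent $\varphi$ on an open interval $I\ni0$ where $\varphi'>0$.
Suppose that the first CL class is trivial, and fix $A$ and $c$ as in
Lemma~\ref{lemeq}.

Take any $x\in I$ satisfying \eqref{moved}. Then $\varphi$ maps $[0,x]$
into itself, and the images of the interval $J=(\varphi(x),x)$ under the
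iterates of $\varphi$ are pairwise disjoint. Consequently,
$$\int_J\sum_{n\geq0}(\varphi^n)'(y)\,dy
=\sum_{n\geq0}|\varphi^n(J)|\leq x.$$
Hence there is a point $a\in J$ for which the numbers
$\lambda_n=(\varphi^n)'(a)$ have a finite sum. Since
$\varphi(a)<\varphi(x)<a$, the orbit $a_n=\varphi^n(a)$ decreases to a
limit $b\in[0,x)$.

Let $s_n$ be given by Lemma \ref{lemjets}. The points
$s_n,\tilde\varphi s_n,\dots,\tilde\varphi^{\,n-1}s_n$ lie over
$a_0,\dots,a_{n-1}$. Adding the equalities \eqref{cohom} at these
points, we get
\begin{equation}\label{sum}
\ln\lambda_n-nc=A(s_n)-A(e(a_n)).
\end{equation}
The right hand side has a finite limit, because $A$ is continuous. As
$\lambda_n\to0$, it follows that
$$c<0.$$
Moreover, the difference of two consecutive left hand sides of
\eqref{sum} is $\ln\varphi'(a_n)-c$, and it must tend to zero. Thus
$$c=\ln\varphi'(b).$$
The constant $c$ does not depend on $x$, while $b\in[0,x)$ and $x$ can
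be taken arbitrarily small. Therefore $c=\ln\varphi'(0)=0$, which
contradicts $c<0$. \qed

\medskip

The following examples show the scope of the argument.

\begin{ex}
The holonomy group of the compact leaf of a smooth Reeb foliation on
$\mathbb{S}^3$ contains a germ that is the identity on one side and a
contraction on the other. This germ has derivative $1$ and infinite
order. Hence both classes are non-trivial, as was shown in \cite{BG}.
\end{ex}

\begin{ex}
Let $\varphi(x)=x+e^{-1/x^2}\sin(1/x)$, $\varphi(0)=0$. The non-zero
fixed points are $1/(m\pi)$, $m\in\Z\setminus\{0\}$, and all of them are
hyperbolic. Thus $0$ is the only non-hyperbolic fixed point, and it is
isolated on neither side. The reduction to a one-sided isolated point in
\cite[Sec.~7]{BG} needs a supplementary argument for such a germ, while
the proof above applies to it as it stands.
\end{ex}

\begin{ex}
For $\varphi(x)=\kappa x$ with $0<\kappa<1$, equation \eqref{cohom} has
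the solution $A=0$, $c=\ln\kappa$. This agrees with the relations $c<0$
and $c=\ln\varphi'(b)$. Non-hyperbolicity is used only in the last line
of the proof.
\end{ex}

\section{Conclusion}

Theorem \ref{Thmain} and Corollary \ref{corGVL} recover the criterion of
Bazaikin and Galaev for all $\D_1$-spaces and for frames of infinite
order. The versions for frames of any finite order $r\geq2$ follow,
since a primitive on such a bundle pulls back to a primitive on the
bundle of infinite order.

The proof uses the invariance of a primitive of $cl_1$ under a single
germ, and it uses only the continuity of the function $A$. No regularity
theory is needed because the frames $s_n$ in \eqref{sum} all lie over
one point $a$, and their images $e(a_n)$ have vanishing higher
coordinates. So the jets never have to be estimated uniformly near the
fixed point, which is the task performed in \cite{BG} by the theorems of
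Takens and Sergeraert.

\end{document}
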